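\documentclass[prd,aps,preprint]{revtex4}
\usepackage{amsmath}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bR}{\mathbf{R}}

\begin{document}

\title{Exact Reconstruction of the Neutrino Mass Matrix in the Higgs Triplet Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Higgs triplet model, the dilepton decays of the doubly charged Higgs boson measure the moduli of the neutrino mass matrix elements. We invert this relation in closed form for any spectrum and any CP phases, with no expansion in the mixing angles or mass ratios. If CP is violated in neutrino oscillations, five relative decay rates and the oscillation parameters fix the mass ordering, the lightest mass and both Majorana phases with their signs. The phases follow from a linear system and are unique outside a set of measure zero, on which at most four solutions occur. We also find a quadrangle relation among the flavor violating couplings. It bounds the flavor violating branching fraction from below by the Jarlskog invariant. When the $e\mu$ coupling vanishes, it gives the whole mass matrix, for each ordering, from one ratio of $\tau\to3l$ rates.
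\end{abstract}

\maketitle

\section{Introduction}

Five of the six parameters of three-neutrino oscillations are now measured, apart from the sign of $\Delta m^2_{31}$. In round numbers \cite{nufit},
\begin{gather}
\Delta m^2_{21}\simeq7.5\times10^{-5}\,\mbox{eV}^2,\qquad
|\Delta m^2_{31}|\simeq2.5\times10^{-3}\,\mbox{eV}^2,\nonumber\\
s_{12}^2\simeq0.31,\qquad s_{13}^2\simeq0.022,\qquad s_{23}^2\simeq0.4-0.6, \label{data}
\end{gather}
and the Dirac phase $\delta$ is the target of the coming long-baseline experiments. The lightest mass and the two Majorana phases do not affect oscillations and have to be found elsewhere.

The {\it Higgs triplet model} \cite{htm} offers such a possibility. Its bilepton couplings $f_{ij}$ and the triplet vacuum expectation value $v_\Delta$ generate the neutrino mass matrix
\begin{equation} \label{M}
M_{ij}=f_{ij}v_\Delta=\sum_{k=1}^3 z_kV_{ik}V_{jk},\qquad z_k=m_ke^{i\alpha_k},
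\end{equation}
where $i,j=e,\mu,\tau$. Here $V$ is the mixing matrix in the standard parameterization without Majorana phases, so that $\det V=1$, and only the differences of the $\alpha_k$ are physical. At tree level, and neglecting the charged lepton masses, the dilepton width of the doubly charged Higgs boson is shared among the channels $\Delta^{--}\to l_il_j$ as \cite{ma,clp}
\begin{equation} \label{B}
B_{ij}=(2-\delta_{ij})\frac{|M_{ij}|^2}{\bar m^2},\qquad \bar m^2\equiv\sum_km_k^2 .
\end{equation}

Chun, Lee and Park \cite{clp} showed that these decays and the rare decays of charged leptons discriminate among seven CP conserving mass patterns, working to leading order in small parameters. General phases were later studied by numerical scans and fits \cite{scan,han}, which remain the method in use \cite{ghosh}. The closest analytic work is that of Kadastik, Raidal and Rebane \cite{krr}. They obtained the lightest mass and the Majorana phases for tri-bimaximal mixing, where the phases have degenerate solutions, and added the leading correction in $s_{13}$. Formulas for $\theta_{13}=0$ were also given in Ref.~\cite{pst}. For a massless lightest neutrino only one Majorana phase survives, and its sign is known to become accessible when $\sin\delta\neq0$ \cite{krr,dggl}. To our knowledge, the problem with three massive neutrinos and general mixing has not been solved, nor has the number of its solutions been established.

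The aim of this work is to solve it. The answer is controlled by the Jarlskog invariant \cite{jarl},
\begin{equation}
J={\rm Im}(V_{e1}V_{\mu2}V_{e2}^*V_{\mu1}^*)=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta .
\end{equation}
For every $J\neq0$ and every spectrum, the relative rates of the $ee$, $e\mu$, $e\tau$, $\mu\mu$ and $\mu\tau$ channels determine $M$ uniquely for almost all Majorana phases, and there are never more than four solutions. For $J=0$ the overall sign of the phases stays undetermined. We treat the oscillation parameters, including $\delta$ but not the ordering, as known. The reconstruction uses only the following properties, which Eq.~(\ref{data}) guarantees for any $\delta$:
\begin{gather}
V_{ik}\neq0,\qquad |V_{e1}|>|V_{e2}|>|V_{e3}|,\nonumber\\
(|V_{\mu3}|^2-|V_{e3}|^2)\,|\Delta m^2_{31}|>\Delta m^2_{21}>0 . \label{assume}
\end{gather}

In section 2, we prove the quadrangle relation and apply it to $\tau\to3l$. In section 3, we bound the flavor violating decays of $\Delta^{\pm\pm}$ and derive the reconstruction formula. Section 4 classifies the discrete ambiguities and gives a necessary and sufficient condition for a set of rates to come from the model. Section 5 contains our conclusions.

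\section{Quadrangle relation and low-energy lepton flavor violation}

For $\{k,l,n\}=\{1,2,3\}$, let us define
\begin{equation}
A_{ik}=V_{ik}^*V_{il}V_{in},\qquad p_i\equiv|A_{ik}|=|V_{i1}V_{i2}V_{i3}| .
\end{equation}
Note that $p_i$ does not depend on $k$. For any masses and phases, the three flavor violating elements of $M$ satisfy
\begin{equation} \label{quad}
A_{ek}M_{\mu\tau}+A_{\mu k}M_{e\tau}+A_{\tau k}M_{e\mu}=2iJ\,z_k ,\qquad k=1,2,3 .
\end{equation}

To prove this, insert Eq.~(\ref{M}) on the left-hand side. The coefficient of $z_l$ is $V_{el}V_{\mu l}V_{\tau l}\sum_iV_{ik}^*V_{in}$, which vanishes by unitarity, and the same holds for $z_n$. The coefficient of $z_k$ is
\begin{equation}
T_k=V_{ek}V_{\mu k}V_{\tau k}\sum_i\frac{V_{ik}^*}{V_{ik}}\,V_{il}V_{in}.
\end{equation}
In the standard parameterization $V_{\mu3}$ and $V_{\tau3}$ are real, $V_{e3}=s_{13}e^{-i\delta}$, and $V_{\mu1}V_{\mu2}+V_{\tau1}V_{\tau2}=s_{12}c_{12}(s_{13}^2e^{2i\delta}-1)$. Hence
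\begin{equation}
T_3=s_{23}c_{23}s_{13}c_{13}^2e^{-i\delta}\,s_{12}c_{12}\,(e^{2i\delta}-1)=2iJ .
\end{equation}
Since $T_3/\det V$ and $J$ are rephasing invariant, $T_3=2iJ\det V$ holds in any phase convention. A cyclic permutation of the columns changes neither $J$ nor $\det V$, and therefore $T_1=T_2=2iJ$ as well. This proves Eq.~(\ref{quad}).

The individual terms of $T_k$ are the five-element invariants discussed in Ref.~\cite{kuo}. Eq.~(\ref{quad}) describes three quadrangles in the complex plane which share three side lengths and have the fourth side $2|J|m_k$. They differ from the effective mass triangles of Ref.~\cite{xing}, each of which represents a single element of $M$.

Let us now turn to the rare decays. The rate of $\tau\to\bar l_il_jl_h$ is proportional to $(2-\delta_{jh})|M_{\tau i}M_{jh}|^2$, and that of $\mu\to3e$ to $|M_{ee}M_{e\mu}|^2$. The tau decays can be seen only if $M_{e\mu}$ \cite{clp} or $M_{ee}$ \cite{aas} is suppressed. The first case was analyzed for CP conserving patterns in Ref.~\cite{clp} and numerically in Ref.~\cite{aas}. We can solve it exactly.

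The matrix $H=MM^\dagger$ has the elements $H_{ij}=\sum_km_k^2V_{ik}V_{jk}^*$. For each ordering, oscillation data fix
\begin{equation} \label{Hemu}
H_{e\mu}=\Delta m^2_{21}V_{e2}V_{\mu2}^*+\Delta m^2_{31}V_{e3}V_{\mu3}^* .
\end{equation}
For $J\neq0$ the two terms are linearly independent over the real numbers, so that $H_{e\mu}\neq0$. When $M_{e\mu}=0$, we also have $H_{e\mu}=M_{e\tau}M_{\mu\tau}^*$. Suppose that one measures either of the ratios
\begin{equation}
\rho^2\equiv\frac{|M_{e\tau}|^2}{|M_{\mu\tau}|^2}
=\frac{B(\tau\to\bar e\mu\mu)}{B(\tau\to\bar\mu\mu\mu)}
=\frac{B(\tau\to\bar eee)}{B(\tau\to\bar\mu ee)} .
\end{equation}
We choose the overall phase of $M$ so that $M_{\mu\tau}=\sqrt{|H_{e\mu}|/\rho}$, and then $M_{e\tau}=H_{e\mu}/M_{\mu\tau}$. Eq.~(\ref{quad}) gives
\begin{equation} \label{zrho}
z_k=\frac{1}{2iJ}\sqrt{\frac{|H_{e\mu}|}{\rho}}
\left(A_{ek}+\rho\,A_{\mu k}\frac{H_{e\mu}}{|H_{e\mu}|}\right).
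\end{equation}
For a given ordering, one ratio of tau decay rates thus determines the three masses and both Majorana phases without ambiguity.

Conversely, every $\rho>0$ gives a solution. By Eq.~(\ref{quad}), the linear map from the $z_k$ to the off-diagonal elements is invertible, so the matrix built from Eq.~(\ref{zrho}) has the assumed $M_{e\mu}$, $M_{e\tau}$ and $M_{\mu\tau}$. It then has the correct $H_{e\mu}$, and by the linear independence noted above, the correct $\Delta m^2_{21}$ and $\Delta m^2_{31}$. Therefore Eq.~(\ref{zrho}) lists all mass matrices with $M_{e\mu}=0$.

For $J=0$, Eq.~(\ref{quad}) gives instead the prediction $\rho=p_e/p_\mu$, whatever the masses and Majorana phases are.

\section{Collider test: masses and phases from Higgs triplet decays}

\noindent
$\bullet$ Flavor violating decays: $\Delta^{--}\to e\mu,\ e\tau,\ \mu\tau$

Let $L_e=p_e\sqrt{B_{\mu\tau}}$, $L_\mu=p_\mu\sqrt{B_{e\tau}}$ and $L_\tau=p_\tau\sqrt{B_{e\mu}}$. No side of a quadrangle exceeds the sum of the other three, and so Eqs.~(\ref{B}) and (\ref{quad}) imply
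\begin{equation} \label{ineq}
2\max_iL_i-\sum_iL_i\ \le\ 2\sqrt2\,|J|\,\frac{m_k}{\bar m}\ \le\ \sum_iL_i ,\qquad k=1,2,3 .
\end{equation}
If the three $L_i$ fail to form a triangle, then CP is violated in oscillations and no neutrino is massless. Applying the Cauchy--Schwarz inequality to the right-hand side, we get
\begin{equation} \label{floor}
B_{e\mu}+B_{e\tau}+B_{\mu\tau}\ \ge\ \frac{8J^2}{\sum_ip_i^2}\,\frac{m_{max}^2}{\bar m^2}
\ \ge\ \frac{8J^2}{3\sum_ip_i^2} .
\end{equation}

For the angles in Eq.~(\ref{data}) with $\theta_{23}=45^\circ$ and $\delta=\pm90^\circ$, one has $p_e^2=4J^2=0.00450$ and $p_\mu^2=p_\tau^2=0.0277$. At least $5.0\%$ of the dilepton decays must then violate flavor, for any spectrum and any Majorana phases. This is close to the best possible bound: a degenerate spectrum with $\alpha_k=0$ has $M\simeq m_1VV^T$ and gives $\frac23(\sin^22\theta_{13}+s_{13}^4)=5.8\%$. The nearly flavor diagonal pattern (DG1) of Ref.~\cite{clp} is thus possible only for small $J$.

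As a check, take the benchmark BP$_\ell$ of Ref.~\cite{ghosh}, for which $(B_{e\mu},B_{e\tau},B_{\mu\tau})=(9.1,\,0.1,\,5.1)\%$. The oscillation parameters used there give $(p_e,p_\mu,p_\tau)=(0.0674,\,0.158,\,0.173)$ and $|J|=0.0335$. Up to the rounding of the rates, Eq.~(\ref{ineq}) reads $0.34\le m_k/\bar m\le0.76$. The input spectrum has $m_k/\bar m=0.66$, $0.67$ and $0.34$.

\bigskip
\noindent
$\bullet$ Mass ordering and lightest mass

Suppose that the widths $\Gamma_{ij}$ of the five channels other than $\tau\tau$ are known up to a common factor. We write $G_{ij}=\Gamma_{ij}/(2-\delta_{ij})$, so that $|M_{ij}|^2=\kappa G_{ij}$ with an unknown $\kappa>0$. The first step is the known one \cite{krr,han} of forming the row sums $G_i=\sum_jG_{ij}$, from which the Majorana phases drop out:
\begin{equation} \label{row}
\kappa G_i=H_{ii}=m_1^2+h_i,\qquad h_i\equiv|V_{i2}|^2\Delta m^2_{21}+|V_{i3}|^2\Delta m^2_{31}.
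\end{equation}
By Eq.~(\ref{assume}), $h_\mu-h_e$ is nonzero and has the sign of $\Delta m^2_{31}$. It follows that
\begin{equation} \label{scale}
{\rm sgn}\,\Delta m^2_{31}={\rm sgn}(G_\mu-G_e),\qquad
\kappa=\frac{h_\mu-h_e}{G_\mu-G_e},\qquad m_1^2=\kappa G_e-h_e .
\end{equation}
The spectrum is therefore always unique, and the interference terms
\begin{equation} \label{Sdef}
S_{ij}\equiv\kappa G_{ij}-\sum_km_k^2|V_{ik}V_{jk}|^2,\qquad \bS\equiv(S_{ee},S_{e\mu},S_{\mu\mu})
\end{equation}
are measured quantities. Since $\sum_jS_{ij}=0$, the vector $\bS$ holds all the remaining information.

\bigskip
\noindent
$\bullet$ Majorana phases

We now take $J\neq0$ and $m_{min}>0$, leaving the other cases to section 4. Let us label the six ordered pairs of mass eigenstates by an index $a$, defined modulo 6:
\begin{equation}
\begin{tabular}{c|cccccc}
\hline
$a$ & 1 & 2 & 3 & 4 & 5 & 6 \\
\hline
$(kl)$ & ~(12)~ & ~(13)~ & ~(23)~ & ~(21)~ & ~(31)~ & ~(32)~ \\
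$u_a\equiv e^{i(\alpha_k-\alpha_l)}$ & $x$ & $xy$ & $y$ & $1/x$ & $1/(xy)$ & $1/y$ \\
\hline
\end{tabular}
\end{equation}
The order is chosen so that
\begin{equation} \label{hex}
u_{a-1}u_{a+1}=u_a,\qquad u_au_{a+3}=1 .
\end{equation}
For $a=(kl)$ we define the known quantities
\begin{gather}
w_{ai}=\sqrt{m_km_l}\,V_{ik}V_{il}^*,\qquad
\bw_a=(w_{ae}^2,\ w_{ae}w_{a\mu},\ w_{a\mu}^2),\nonumber\\
[ab]=w_{ae}w_{b\mu}-w_{a\mu}w_{be}.
\end{gather}
They satisfy $\bw_{a+3}=\bw_a^*$ and the Vandermonde identity
\begin{equation} \label{vdm}
\det(\bw_a,\bw_b,\bw_c)=[ab][ac][bc].
\end{equation}
Expanding $|M_{ij}|^2$ gives the three equations to be solved,
\begin{equation} \label{S}
\bS=\sum_{a=1}^6u_a\bw_a .
\end{equation}

We will need the fact that
\begin{equation} \label{nonzero}
[ab]\neq0\quad\mbox{for all}\quad a\neq b .
\end{equation}
Since $\sum_iw_{ai}=0$, a vanishing bracket would make $w_{ai}$ and $w_{bi}$ proportional for all three flavors. There are three types of pairs to consider. For $(kl),(kn)$ or $(lk),(nk)$, the columns $l$ and $n$ of $V$ would be proportional, against unitarity. For $(kl),(ln)$, taking moduli gives $|V_{ik}|=c|V_{in}|$ for all $i$, with $c=1$ by normalization, against Eq.~(\ref{assume}). For $(kl),(lk)$, the bracket equals $\pm2iJm_km_l$, which is not zero. Only this last case uses $J\neq0$.

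As in the phase retrieval and relinearization methods \cite{lift}, we regard the six $u_a$ as independent unknowns. Eq.~(\ref{S}) supplies only three linear equations for them. The main point is that the quadratic constraints (\ref{hex}) supply three more. To find them, form the measured combinations
\begin{equation} \label{sigma}
\sigma_{ab}\equiv S_{ee}w_{a\mu}w_{b\mu}-S_{e\mu}(w_{ae}w_{b\mu}+w_{a\mu}w_{be})+S_{\mu\mu}w_{ae}w_{be}
=\sum_cu_c[ca][cb],
\end{equation}
where the last form follows from Eq.~(\ref{S}) and contains neither $u_a$ nor $u_b$. With Eq.~(\ref{hex}), we obtain
\begin{align}
u_1\sigma_{61}&=[26][21]\,u_1u_2+[36][31]\,u_2+[46][41]+[56][51]\,u_6,\nonumber\\
u_2\sigma_{23}&=[12][13]\,u_1u_2+[42][43]\,u_3+[52][53]+[62][63]\,u_1 .
\end{align}
Both lines contain the same single nonlinear term $u_1u_2$. Eliminating it leaves
\begin{align}
&[13]\Big\{\sigma_{61}u_1-[36][31]\,u_2-[56][51]\,u_6-[46][41]\Big\}\nonumber\\
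&\quad+[26]\Big\{\sigma_{23}u_2-[62][63]\,u_1-[42][43]\,u_3-[52][53]\Big\}=0 . \label{lin}
\end{align}
Eqs.~(\ref{hex}) and (\ref{S}) keep their form under $a\to a+1$. Hence Eq.~(\ref{lin}) also holds with all labels increased by one or by two. These three equations and the three components of Eq.~(\ref{S}) form a $6\times6$ linear system. Let $D(\bS)$ be its determinant, and $D_a(\bS)$ the determinant with the $a$-th column replaced by the inhomogeneous terms. They are polynomials in $\bS$ of degree at most three and four, respectively. Whenever $D(\bS)\neq0$, the Majorana phases are unique and are given by
\begin{equation} \label{main}
e^{i(\alpha_1-\alpha_2)}=\frac{D_1(\bS)}{D(\bS)},\qquad
e^{i(\alpha_2-\alpha_3)}=\frac{D_3(\bS)}{D(\bS)} .
\end{equation}

It remains to show that $D$ does not vanish identically on the rates which the model can produce. Inserting Eq.~(\ref{S}) makes $D$ a polynomial in $x^{\pm1}$ and $y^{\pm1}$. The monomial $x^3y^3$ can arise only from $u_2^3$, so its coefficient is the cubic part of $D$ evaluated at $\bS=\bw_2$. This part is obtained by keeping only the terms with $\sigma_{ab}$ in Eq.~(\ref{lin}) and its two shifts, namely
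\begin{equation}
[13]\sigma_{61}u_1+[26]\sigma_{23}u_2,\quad
[24]\sigma_{12}u_2+[31]\sigma_{34}u_3,\quad
[35]\sigma_{23}u_3+[42]\sigma_{45}u_4 .
\end{equation}
At $\bS=\bw_2$ we have $\sigma_{ab}=[2a][2b]$, and thus $\sigma_{12}=\sigma_{23}=0$. Each of these rows is left with one entry, in the columns 1, 3 and 4, respectively. The complementary minor is $\det(\bw_2,\bw_5,\bw_6)$. Up to a sign, the coefficient of $x^3y^3$ is therefore
\begin{equation}
\big([13][26][21]\big)\big([31][23][24]\big)\big([42][24][25]\big)\big([25][26][56]\big),
\end{equation}
which is nonzero by Eq.~(\ref{nonzero}).

The coefficient of $y^3$ in $D$ is then a nonzero cubic polynomial in $x$. Apart from its three roots, each $x$ admits at most six values of $y$ with $D=0$. We arrive at our main result: {\it for every $J\neq0$ and every spectrum with $m_{min}>0$, Eqs.~(\ref{scale}) and (\ref{main}) give the mass ordering, the three masses and both Majorana phases uniquely, except on a set of measure zero in the plane of the two phases.}

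The Dirac phase need not be fully known if the $\tau\tau$ rate is measured too. In that case $\kappa(2G_e-G_\mu-G_\tau)=3h_e-\Delta m^2_{21}-\Delta m^2_{31}$. The right-hand side is free of $\delta$ and, by Eq.~(\ref{data}), opposite in sign to $\Delta m^2_{31}$. This fixes the ordering, $\kappa$ and $m_1$. Eq.~(\ref{row}) for $i=\mu$ then gives $|V_{\mu2}|^2$, which is linear in $\cos\delta$. The six rates, the mixing angles and the mass splittings thus generically fix $M$ up to complex conjugation, which no measurement of the $|M_{ij}|$ can resolve. This is a statement of principle, since the $\cos\delta$ term in $H_{\mu\mu}/\bar m^2$ is at most about $2\times10^{-3}$.

\section{Discrete ambiguities and a complete test of the model}

We now find all solutions for arbitrary rates, including those with $D=0$. The five rates can be reproduced if and only if $G_\mu\neq G_e$, Eq.~(\ref{scale}) leads to $m_{min}^2\ge0$, and Eq.~(\ref{S}) has a solution with $|x|=|y|=1$. Indeed, Eq.~(\ref{S}) reproduces the $ee$, $e\mu$ and $\mu\mu$ rates, and Eq.~(\ref{row}) then reproduces the $e\tau$ and $\mu\tau$ rates. The $\tau\tau$ rate is predicted by Eq.~(\ref{row}) for $i=\tau$. There are three cases.

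\medskip
\noindent
(i) $J\neq0$ and $m_{min}>0$. For $|x|=|y|=1$, Eq.~(\ref{S}) reads
\begin{equation} \label{Rq}
\bR=y\,\bq+y^*\bq^*,\qquad
\bR\equiv\bS-x\bw_1-x^*\bw_4,\qquad \bq\equiv x\bw_2+\bw_3 ,
\end{equation}
where $\bR$ is real.

Let us first show that $\bq$ and $\bq^*$ are linearly independent for every $|x|=1$. The components of $\bq$ are three entries of the symmetric matrix
\begin{equation}
q_{ij}=m_3V_{i3}^*V_{j3}^*N_{ij},\qquad N_{ij}=m_1xV_{i1}V_{j1}+m_2V_{i2}V_{j2},
\end{equation}
whose rows sum to zero. If $\bq$ and $\bq^*$ were dependent, this whole matrix would be real up to a common phase. We may rephase the rows of $V$ to make the $V_{i3}$ real, without changing $q_{ij}$ or $J$. Then $N$ is real up to a phase, and
\begin{equation}
(NN^\dagger)_{ij}=m_1^2V_{i1}V_{j1}^*+m_2^2V_{i2}V_{j2}^*
\end{equation}
is real. So is $V_{i1}V_{j1}^*+V_{i2}V_{j2}^*=\delta_{ij}-V_{i3}V_{j3}$. As $m_1\neq m_2$, both $V_{e1}V_{\mu1}^*$ and $V_{e2}V_{\mu2}^*$ are real, which contradicts $J\neq0$.

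Eq.~(\ref{Rq}) requires $\bR$ to lie in the plane spanned by $\bq$ and $\bq^*$, that is,
\begin{equation} \label{quartic}
F(x)\equiv\det\big(x\bS-x^2\bw_1-\bw_4,\ \ x\bw_2+\bw_3,\ \ \bw_5+x\bw_6\big)=0 .
\end{equation}
This is a quartic equation. Its leading coefficient $-[12][16][26]$ is independent of $\bS$ and nonzero. For each root with $|x|=1$, the expansion of $\bR$ in $\bq$ and $\bq^*$ is unique, and its two coefficients are conjugate because $\bR$ is real. Thus $y$ is fixed by
\begin{equation} \label{y}
\bR\times\bq^*=y\;\bq\times\bq^* .
\end{equation}
We conclude that {\it the solutions correspond one to one to the roots of Eq.~(\ref{quartic}) with $|x|=1$ and $|\bR\times\bq^*|=|\bq\times\bq^*|$. There are at most four, and the model is excluded if there is none.}

The ambiguous points can also be listed directly. Write the phases of $u_1,u_3,u_5$ for two distinct sets of Majorana phases as $\chi_a\pm d_a$, with $\sum\chi_a=\sum d_a=0$. By Eq.~(\ref{S}), they give the same rates if and only if
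\begin{equation} \label{amb}
\sum_{a=1,3,5}\sin d_a\;{\rm Im}(e^{i\chi_a}\bw_a)=0 .
\end{equation}
No $\sin d_a$ can vanish here. We have seen that $\bS$ and $u_1$ determine the solution, and the same argument applies to $u_3$ and $u_5$ since all three masses differ. From $\sum d_a=0$ it then follows that the $|\sin d_a|$ obey strict triangle inequalities.

Conversely, suppose that $\sum_a\lambda_a{\rm Im}(e^{i\chi_a}\bw_a)=0$ with real $\lambda_a$ whose moduli are the sides of a nondegenerate triangle with angles $\beta_a$. Choose the overall sign so that $\lambda_1\lambda_3\lambda_5<0$. By the law of sines, we get $\sin d_a\propto\lambda_a$ from $d_a=\beta_a+n_a\pi$, where $n_a$ is odd exactly when $\lambda_a<0$, and $\sum n_a=-1$. The ambiguous pairs therefore arise precisely when the three real vectors ${\rm Im}(e^{i\chi_a}\bw_a)$ obey a linear relation whose coefficients, in modulus, form such a triangle.

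These pairs do occur, so the exception in our main result cannot be removed. Take $\theta_{23}=45^\circ$ and $\delta=\pm90^\circ$. A rephasing makes $V_{ek}$ real and $V_{\tau k}=V_{\mu k}^*$, and turns the $z_k$ into $\zeta_k=(z_1,z_2,-z_3)$. The replacement $\zeta_k\to\zeta_k^*$ then interchanges $\mu$ and $\tau$ in all rates. Using ${\rm Im}(V_{ek}V_{el}V_{\mu k}V_{\mu l}^*)=-J$ for $(kl)=(12),(23),(31)$, together with $H_{\mu\mu}=H_{\tau\tau}$, we find
\begin{equation} \label{mutau}
B_{e\mu}-B_{e\tau}=2(B_{\tau\tau}-B_{\mu\mu})
=\frac{8J}{\bar m^2}\,{\rm Im}(\zeta_1\zeta_2^*+\zeta_2\zeta_3^*+\zeta_3\zeta_1^*).
\end{equation}
The last factor is proportional to the oriented area of the triangle with vertices $\zeta_k$. Hence $\zeta$ and $\zeta^*$ give the same rates exactly when the three $\zeta_k$ lie on a line, and they are distinct solutions if that line misses the origin. Eq.~(\ref{mutau}) also shows the size of the effect which resolves the signs elsewhere. Its amplitude is $0.13$ for $m_3=0$ and $0.045$ for $m_1=0$.

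\medskip
\noindent
(ii) $J\neq0$ and $m_{min}=0$. Only the terms $a=(kl)$ and $\bar a=a+3$ survive in Eq.~(\ref{S}), with $a=3$ for the normal ordering and $a=1$ for the inverted one. Since $[a\bar a]^2=-4J^2m_k^2m_l^2$, Eq.~(\ref{sigma}) gives
\begin{equation}
u_a=-\frac{\sigma_{\bar a\bar a}}{4J^2m_k^2m_l^2},\qquad \sigma_{a\bar a}=0 .
\end{equation}
The one physical phase is always unique, in agreement with Refs.~\cite{krr,dggl}. Because $[a\bar a]\neq0$, the quantities $\sigma_{a\bar a}$ and $\sigma_{\bar a\bar a}=\sigma_{aa}^*$ determine $\bS$. The conditions $\sigma_{a\bar a}=0$ and $|u_a|=1$ are therefore necessary and sufficient.

\medskip
\noindent
(iii) $J=0$. Now $V$ is real and $\bS=2\sum_{a=1}^3C_a\bw_a$ with $C_a={\rm Re}\,u_a$. For $m_{min}>0$ the brackets among $a=1,2,3$ are still nonzero, and
\begin{equation}
C_1=\frac{\sigma_{23}}{2[12][13]},\qquad
C_2=\frac{\sigma_{13}}{2[21][23]},\qquad
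C_3=\frac{\sigma_{12}}{2[31][32]} .
\end{equation}
Since $u_2=u_1u_3$, a solution exists if and only if $|C_a|\le1$ and $(C_2-C_1C_3)^2=(1-C_1^2)(1-C_3^2)$. The solutions are then $(x,y)$ and $(x^*,y^*)$. For $m_{min}=0$ the condition is $\bS=2C_a\bw_a$ with $|C_a|\le1$ for the one surviving $a$, and the same sign ambiguity remains. Thus CP violation in oscillations is necessary as well as sufficient for a generically unique reconstruction.

\section{Conclusion}

We have solved the problem of recovering the neutrino mass matrix from the dilepton decays of the doubly charged Higgs boson, for arbitrary masses and CP phases. The known row sums give the spectrum. If $J\neq0$, a linear system then gives both Majorana phases with their signs, outside a set of measure zero. A quartic equation covers the exceptional points, limits the number of solutions to four, and decides whether a set of rates can come from the model at all.

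The quadrangle relation (\ref{quad}) provides simpler tests with fewer channels. For maximal $\theta_{23}$ and maximal Dirac CP violation, at least $5\%$ of the dilepton decays violate flavor. If $\mu\to3e$ is suppressed by $f_{e\mu}=0$, one ratio of $\tau\to3l$ rates fixes the mass matrix for each ordering.

These are tree-level results for exactly known inputs, and we have made no study of experimental errors. The reconstruction loses sensitivity to the signs as $J\to0$, to the second phase as $m_{min}\to0$, and to the mass scale for a degenerate spectrum. As the LHC searches already reach triplet masses near 1 TeV \cite{ghosh}, precise rates will most likely require a future collider.

\end{document}
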